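\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Limit cycles of two chemical oscillators]{The two-variable Oregonator and the Lengyel--Epstein system have at most two limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum number of limit cycles of the two-variable Oregonator, the standard planar model of the Belousov--Zhabotinsky reaction, and of the Lengyel--Epstein system. For all admissible parameters each system has at most two closed orbits, counted with multiplicity, and exactly one when its positive equilibrium is unstable. The bound two is attained. Both results follow from a theorem on a family of rational Li\'enard systems whose damping changes sign twice.
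\end{abstract}

\maketitle

\section{Introduction and main results}

After the fastest intermediates are eliminated, many oscillating chemical reactions are described by planar systems which can be brought to the Li\'enard form
\[
\ddot u+f(u)\dot u+g(u)=0 .
\]
The Poincar\'e--Bendixson Theorem usually gives the existence of a sustained oscillation. To know whether this oscillation depends on the initial concentrations, one needs an upper bound for the number of limit cycles, which is much harder to obtain. See \cite{Zh} for the classical theory.

In this paper we find the sharp bound for two basic models. The first is the two-variable Oregonator
\begin{equation}\label{ore}
\eps\dot x=x(1-x)-\nu z\,\frac{x-q}{x+q},\qquad \dot z=x-z,
\end{equation}
where $\eps>0$, $\nu>0$ and $0<q<1$. (The stoichiometric factor $\nu$ is often written $f$.) It is the reduction by Tyson and Fife \cite{TF} of the Field--Noyes model \cite{FN} of the Belousov--Zhabotinsky reaction. The second is the Lengyel--Epstein system \cite{LE,LRE}
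\begin{equation}\label{le}
\dot x=a-x-\frac{4xy}{1+x^2},\qquad \dot y=bx\Big(1-\frac{y}{1+x^2}\Big),
\end{equation}
where $a,b>0$, which models the chlorine dioxide--iodine--malonic acid reaction. Both are considered in the open first quadrant, where each has one equilibrium.

For system \eqref{ore}, Llibre and Oliveira \cite{LO} proved that there is a limit cycle when the equilibrium is unstable, and that it is unique when $\nu=2/3$, $q=\eps^2/2$ and $\eps$ is sufficiently small. Xu, Sun and Zhang \cite{XSZ} studied the slow--fast regime, where they found canard explosions and two coexisting limit cycles. For system \eqref{le}, Arakaki, Mello and Ribeiro \cite{AMR} proved that the equilibrium attracts the quadrant when $b>a-3a^{1/3}$, and obtained two limit cycles from a Bautin bifurcation. As far as we know, for neither system has an exact upper bound been proved for all parameters, nor has uniqueness been proved in the whole region of instability.

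Bounds of two for Li\'enard systems without symmetry were obtained recently in \cite{OAI}, for classical systems of degree five, and by Cao, Chen and Tang \cite{CCT}. The main two-cycle criterion of \cite{CCT} requires the two branches of $f/g$, as functions of $G=\int g$, to have opposite convexity. It does not apply to the Li\'enard form of \eqref{ore} given below, in which both branches are strictly convex for large $G$ whenever $2\eps+\nu+6q<4$. The coefficient conditions of \cite{CCT} for nonhyperbolic cycles concern a damping with one zero, while ours has two.

To state the results, we name four phase portraits.
\begin{description}
\item[(P0)] There is no closed orbit, and the equilibrium is globally asymptotically stable.
\item[(P1)] The equilibrium is unstable and there is exactly one closed orbit. It is hyperbolic and attracts every orbit except the equilibrium.
\item[(P2)] The equilibrium is asymptotically stable and there are exactly two closed orbits. Both are hyperbolic, the inner one is unstable and the outer one is stable.
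\item[(PD)] The equilibrium is asymptotically stable and there is exactly one closed orbit. It has multiplicity two, and is internally unstable and externally stable.
\end{description}

The equilibrium of \eqref{ore} is $(x_*,x_*)$, where $x_*\in(q,1)$ is the positive root of $(1-x)(x+q)=\nu(x-q)$. Put
\begin{align*}
\eps_H&:=1-2x_*-\frac{2q\nu x_*}{(x_*+q)^2},\\
L&:=\big(6x_*^2+2(\eps_H-1-2q)x_*+2q(1-q)\big)
\Big(\frac1{x_*}+\frac1{x_*+q}+\frac1{2x_*+\nu+q-1}\Big)\\
&\qquad-(6x_*+\eps_H-1-2q).
\end{align*}
These two numbers depend only on $(q,\nu)$.

\begin{theorem}\label{T1}
System \eqref{ore} has at most two closed orbits, counted with multiplicity, and this bound is attained. More precisely, its phase portrait is
\begin{description}
\item[(i)] {\rm(P1)} if $\eps<\eps_H$, or if $\eps=\eps_H$ and $L>0$;
\item[(ii)] one of {\rm(P0)}, {\rm(PD)}, {\rm(P2)} if $\eps>\eps_H$;
\item[(iii)] {\rm(P0)} if $\eps\ge\eps_H>0$ and $L\le0$;
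\item[(iv)] {\rm(P2)} if $\eps_H>0$, $L>0$ and $\eps-\eps_H>0$ is sufficiently small.
\end{description}
\end{theorem}

For system \eqref{le} put
\[
b_H:=\frac{3a}5-\frac{25}a,\qquad a_B:=\frac52\sqrt{27+\sqrt{769}}\approx18.495 .
\]
These are the Hopf and Bautin values found in \cite{AMR}.

\begin{theorem}\label{T2}
System \eqref{le} has at most two closed orbits, counted with multiplicity, and this bound is attained. More precisely, its phase portrait is
\begin{description}
\item[(i)] {\rm(P1)} if $b<b_H$, or if $b=b_H$ and $a>a_B$;
\item[(ii)] one of {\rm(P0)}, {\rm(PD)}, {\rm(P2)} if $b>b_H$;
\item[(iii)] {\rm(P0)} if $b\ge b_H$ and $a\le a_B$;
\item[(iv)] {\rm(P2)} if $a>a_B$ and $b-b_H>0$ is sufficiently small.
\end{description}
In particular, local stability of the equilibrium implies global stability for all $b>0$ if and only if $a\le a_B$.
\end{theorem}

Both models will be transformed into the Li\'enard system
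\begin{equation}\label{lie}
\dot u=v,\qquad \dot v=-g(u)-f(u)v
\end{equation}
on the half-plane $u>0$, with
\begin{equation}\label{fg}
f(u)=\frac{P(u)}{u^2},\qquad g(u)=\frac{(u-u_*)Q(u)}{u^2},\qquad u_*>0,
\end{equation}
where $P(u)=\mu_3u^3+\mu_2u^2+\mu_1u+\mu_0$ and the following conditions hold.
\begin{description}
\item[(H1)] $\mu_3>0$, $\mu_1\ge0$, $\mu_0>0$, and $Q\not\equiv0$ is a polynomial of degree at most three with nonnegative coefficients.
\item[(H2)] If $P=\mu_3(u-u_1)(u-u_2)(u+u_3)$ with $0<u_1<u_2$, then $Q(-u_3)\le0$ and $Q(0)\le u_3Q'(0)$.
\end{description}

\begin{theorem}\label{T3}
Under {\rm(H1)} and {\rm(H2)}, system \eqref{lie}--\eqref{fg} has at most two closed orbits, counted with multiplicity. If there are two, the inner one is unstable and the outer one is stable. A closed orbit of multiplicity two is internally unstable and externally stable.
\end{theorem}

The main step is to find the sign of the second derivative of the return map at a nonhyperbolic closed orbit. We use $F=\int f$ as a coordinate and compare the branches of $g/f$ and the areas under the orbit arcs, as in \cite{Co,DR} and \cite[Section 3]{CCJT}. We cut the orbit by a moving line and fit a model arc to the piece that is cut off. This device comes from \cite{OAI,CCT}, where the model has $F$ quadratic in $G$. Our model is the damped linear oscillator, for which $G$ is quadratic in $F$, and we follow the fit through one zero of $f$ while controlling the part of the orbit beyond the other.

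The paper is arranged as follows. Section 2 contains the reduction to \eqref{lie} and the local bifurcation. In Section 3 we study the closed orbits of \eqref{lie}. Theorems \ref{T1}--\ref{T3} are proved in Section 4, which ends with examples. The properties of the linear oscillator are proved in Appendix A.

\section{Li\'enard form and local bifurcation}

\begin{lemma}\label{red}
System \eqref{ore} on $x>q$ and system \eqref{le} on $x>0$ are changed into \eqref{lie}--\eqref{fg} by an analytic diffeomorphism and a positive change of time. For \eqref{ore},
\begin{equation}\label{PQ1}
\begin{aligned}
P&=2u^3+(\eps+4q-1)u^2+2q\eps u+2q^2(1-q),\\
Q&=\eps(u+q)(u+2q)(u+d),\qquad u_*=x_*-q,\quad d=2q(1-q)/u_* .
\end{aligned}
\end{equation}
For \eqref{le},
\begin{equation}\label{PQ2}
P=2u^3+(b-a)u^2+a,\qquad Q=5bu(1+u^2),\qquad u_*=a/5 .
\end{equation}
Conditions {\rm(H1)} and {\rm(H2)} hold. They still hold if, in $P$ only, $\eps$ is replaced by any positive number, or $b$ by any real number.
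\end{lemma}

\begin{proof}
For \eqref{ore} let $\Phi=x(1-x)(x+q)/(x-q)$, $u=x-q$ and $v=\Phi-\nu z$. Then $\dot v=\Phi'\dot x-\nu x+\Phi-v$. Multiplying the vector field by $\eps(u+2q)/u$ gives \eqref{lie} with
\[
f=\eps\,\frac{u+2q}u-\Phi',\qquad g=\eps\,\frac{u+2q}u\,(\nu x-\Phi),
\]
which is \eqref{PQ1}. If $P$ has two positive zeros, then $\mu_2<0$, so $\eps<1$. Hence
\[
P(-q)=q^2(1-\eps)>0>-2q^2(1+q)=P(-2q).
\]
Since $u_*<1-q$, we get $q<u_3<2q<d$. Thus $Q(-u_3)<0$ and $Q'(0)/Q(0)>1/q>1/u_3$.

For \eqref{le} let $\Phi=(a-x)(1+x^2)/x$, $u=x$ and $v=\Phi-4y$. Then $\dot v=(\Phi'-b)\dot x-b(5x-a)$. Multiplying the vector field by $(1+x^2)/x$ gives \eqref{PQ2}, for which (H1) and (H2) are evident.
\end{proof}

\begin{lemma}\label{loc}
The equilibrium of \eqref{ore} is a source for $\eps<\eps_H$ and a sink for $\eps>\eps_H$. At $\eps=\eps_H$ the number $(f/g)'(u_*)$ has the sign of $-L$. If $L>0$, the equilibrium is then an unstable weak focus of order one, from which an unstable limit cycle bifurcates for $\eps>\eps_H$. The same holds for \eqref{le} with $b$, $b_H$, $a-a_B$ in place of $\eps$, $\eps_H$, $L$.

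In both systems the $\omega$-limit set of any orbit in the open first quadrant is the positive equilibrium or a closed orbit.
\end{lemma}

\begin{proof}
We have $g'(u_*)>0$. Moreover, $f(u_*)$ equals $(\eps-\eps_H)(x_*+q)/(x_*-q)$ for \eqref{ore} and $b-b_H$ for \eqref{le}. If $f(u_*)=0$, then
\[
(f/g)'(u_*)=\frac{f''g'-f'g''}{2g'^2}(u_*)=\frac1{Q}\Big(\frac{P''}2-\frac{P'Q'}Q\Big)(u_*).
\]
This is $-L/Q(u_*)$ for \eqref{PQ1}, and a positive multiple of $5+27u_*^2-2u_*^4$ for \eqref{PQ2}. The first focal value of \eqref{lie} is a positive multiple of $(f'g''-f''g')(u_*)$, so the local statements follow from the Hopf bifurcation theorem.

For large $R$, the rectangle $[0,R]^2$ is positively invariant for \eqref{ore}, and $[0,R]\times[0,1+R^2]$ is positively invariant for \eqref{le}. In \eqref{ore} we have $\eps\dot x\ge x(1-x)$ for $0<x\le q$, so every orbit in the quadrant enters $x>q$ and stays there. Thus an $\omega$-limit set can contain no equilibrium except the positive one, which has positive determinant. The Poincar\'e--Bendixson Theorem completes the proof.
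\end{proof}

\section{Limit cycles}

If $P$ does not have two distinct positive zeros, then $f\ge0$ and there is no closed orbit by Bendixson's criterion. So we assume that it has two, $u_1<u_2$.

In Sections 3.1 and 3.2 we use only the following properties. The functions $f,g$ are analytic on an open interval; $(u-u_*)g(u)>0$ for $u\ne u_*$; and $f$ has exactly two zeros $u_1<u_2$, both simple, and is negative between them. We call $(u_1,u_2)$ the \emph{middle branch} and $\{u>u_2\}$ the \emph{right branch}. Put
\[
F(u):=\int_{u_2}^uf(s)\,ds,\qquad \Lambda:=\frac gf,\qquad K:=\frac{\Lambda'}f=\frac{d\Lambda}{dF}.
\]
Note that $F>0$ on both branches. The \emph{reflection} $(u,v)\to(-u,-v)$ preserves the above properties. It replaces $f(u),g(u),\Lambda(u)$ by $f(-u),-g(-u),-\Lambda(-u)$.

\subsection{Closed orbits and linear arcs}

A closed orbit $\gamma$ consists of two graphs $v=p(u)$ and $v=-n(u)$ over an interval $[u_L,u_R]$, where $u_L<u_*<u_R$. The functions $p,n$ are positive inside and vanish like square roots at both ends. Define
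\[
A(u):=\frac{p^2-n^2}2,\qquad T(u):=\int_u^{u_R}f\Big(\frac1p+\frac1n\Big)ds .
\]
Then
\begin{equation}\label{pn}
p'=-f-\frac gp,\quad n'=f-\frac gn,\quad T'=-f\Big(\frac1p+\frac1n\Big),\quad A'=-f(p+n).
\end{equation}
Since $A(u_L)=A(u_R)=0$, exactly one of the following cases occurs.
\begin{description}
\item[(a)] $u_1\le u_L<u_2<u_R$. Then $A>0$ on $(u_L,u_R)$, and we put $u_A:=u_L$.
\item[(b)] $u_L<u_1<u_R\le u_2$. Then $A<0$ on $(u_L,u_R)$.
\item[(c)] $u_L<u_1<u_2<u_R$. Then $A$ has one zero $u_A$ in $(u_L,u_R)$. It lies in $(u_1,u_2)$, and $A>0$ on $(u_A,u_R)$.
\end{description}
On an interval where $f\neq0$ we may use $w=F(u)$ as the variable, and then
\begin{equation}\label{pw}
\frac{dp}{dw}=-1-\frac\Lambda p,\qquad \frac{dn}{dw}=1-\frac\Lambda n .
\end{equation}

\begin{lemma}\label{comp}
For $i=1,2$, let $\Lambda_i$ be integrable on compact subintervals of a bounded interval $[w_0,w_i)$, and let $(p_i,n_i)$ be a positive solution of \eqref{pw} there with $\Lambda=\Lambda_i$. Assume that the two solutions agree at $w_0$, that $p_1^2-n_1^2\to0$ as $w\to w_1$, and that $p_2,n_2\to0$ as $w\to w_2$. If $\Lambda_1\ge\Lambda_2$ on the common interval, then $\Lambda_1=\Lambda_2$ almost everywhere on it.
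\end{lemma}

\begin{proof}
We have
\[
\frac{d(p_2-p_1)}{dw}=\frac{\Lambda_2}{p_1p_2}(p_2-p_1)+\frac{\Lambda_1-\Lambda_2}{p_1},
\]
so $p_1\le p_2$. Likewise $n_1\le n_2$. Hence $w_1\le w_2$. Since $d(p^2-n^2)/dw=-2(p+n)$,
\[
\int_{w_0}^{w_1}(p_1+n_1)\,dw=\int_{w_0}^{w_2}(p_2+n_2)\,dw .
\]
This forces $p_1=p_2$, and therefore $\Lambda_1=\Lambda_2$ almost everywhere.
\end{proof}

\begin{lemma}\label{none}
Assume that $u_*\ge u_2$, and that $\Lambda(s)>\Lambda(s')$ whenever $u_1<s<u_2<s'$ and $F(s)=F(s')$. Then \eqref{lie} has no closed orbit.
\end{lemma}

\begin{proof}
A closed orbit would be in case (a) or (c). Apply Lemma \ref{comp} with $w_0=0$, taking its part over $(u_A,u_2]$ as the first solution and its part over $[u_2,u_R)$ as the second. Integrability holds because $\Lambda\,dw=g\,du$. The conclusion contradicts the strict inequality.
\end{proof}

A \emph{linear arc with data} $(p,n,T)$ is a solution of
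\begin{equation}\label{lin}
\ddot w+\dot w+\alpha+\beta w=0,\quad w(0)=w(T)=0,\quad \dot w(0)=p,\quad \dot w(T)=-n,
\end{equation}
where $\alpha,\beta$ are constants and $\beta<1/4+4\pi^2/T^2$. Let $S_\beta(t):=\sin(\omega t)/\omega$, where $\omega^2=\beta-1/4$. This is an entire function of $\beta$. On $\Omega:=\{(p,n,T):p>n>0,\ T>0\}$ consider the vector fields
\[
X_0:=\partial_p-\partial_n+\Big(\frac1p+\frac1n\Big)\partial_T,\qquad X_1:=\frac1p\,\partial_p+\frac1n\,\partial_n .
\]
The next lemma is proved in Appendix A.

\begin{lemma}\label{arc}
Each point of $\Omega$ is the data of exactly one linear arc. This arc is positive on $(0,T)$ and has exactly one critical point. The functions $\alpha$, $\beta$ and $D:=S_\beta(T)/(pn)$ are analytic on $\Omega$ and have the following properties.
\begin{description}
\item[(i)] $c_1:=X_1\alpha$, $c_2:=-X_1\beta$ and $c_3:=X_1D$ are positive.
\item[(ii)] With $X:=X_0+\alpha X_1$, one has $X\alpha=-\beta$, $X\beta=0$ and
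\[
XD=-\frac12\Big(\frac1p-\frac1n\Big)D-\frac{e^{T/2}}{p^3}-\frac{e^{-T/2}}{n^3}.
\]
\item[(iii)] If $\beta=0$, then $\alpha>0$. If $\ln(p/n)>T/2$, then $\beta>\pi^2/T^2$, $\alpha<0$ and $|S_\beta(T)|\le T$.
\item[(iv)] $\ln(p/n)$ is a function $R(\beta,T)$. If $\beta_0$ is fixed, $T\to0$ and $\ln(p/n)=R(\beta_0,T)+O(T^4)$, then $\beta\to\beta_0$ and $\alpha T/(2p)\to1$.
\end{description}
\end{lemma}

\subsection{Nonhyperbolic closed orbits}

Let $\gamma$ be nonhyperbolic, that is, $T(u_L)=\oint_\gamma f\,dt=0$. By \eqref{pn}, the statements about $A$ in (a)--(c) then hold for $T$ too, with a point $u_T$ in place of $u_A$. We say that $\gamma$ is of \emph{right type} in case (a), and in case (c) when $u_A\le u_T$. We say that it is of \emph{left type} in case (b), and in case (c) when $u_A\ge u_T$. The reflection changes the signs of $A$ and $T$ and interchanges the types.

Parametrize the orbits near $\gamma$ by the ordinate at which they cross $\{u=u_*,\ v>0\}$, and let $\delta$ denote the derivative in this parameter at fixed $u$. Follow each upper graph $v=p$ forward around the right end and backward around the left end. We obtain two lower graphs $v=-n^+$ and $v=-n^-$. Let $T^\pm(u)$ be the oriented integral of $f\,dt$ from $(u,p)$ to $(u,-n^\pm)$. Liouville's formula gives
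\begin{equation}\label{liou}
n^\pm\delta n^\pm=e^{-T^\pm}p\,\delta p,\qquad \delta p>0 .
\end{equation}
From now on these quantities are evaluated on $\gamma$, where $T^\pm=T$ and $\delta n^\pm=:\delta n$. Put $N:=e^{-T/2}p\,\delta p=e^{T/2}n\,\delta n$. From \eqref{pn},
\begin{equation}\label{var}
\begin{gathered}
(\delta p)'=\frac{g\,\delta p}{p^2},\qquad(\delta n)'=\frac{g\,\delta n}{n^2},\qquad N'=-\frac f2\Big(\frac1p-\frac1n\Big)N,\\
(\delta T^\pm)'=f\Big(\frac{\delta p}{p^2}+\frac{\delta n}{n^2}\Big)=fN\Big(\frac{e^{T/2}}{p^3}+\frac{e^{-T/2}}{n^3}\Big).
\end{gathered}
\end{equation}
In particular $N$ is positive and bounded, and $\Theta:=\delta T^+-\delta T^-$ is constant. Differentiating \eqref{liou} gives $\delta^2(n^+-n^-)=-\Theta\,\delta n$. Therefore, \emph{if $\Theta>0$, then $\gamma$ has multiplicity two, and is internally unstable and externally stable.}

Suppose that $\gamma$ is of right type, and let $J:=(u_T,u_R)$. For $u\in J$ the point $(p,n,T)(u)$ lies in $\Omega$, so Lemma \ref{arc} defines analytic functions $\alpha,\beta,D,c_1,c_2,c_3$ of $u\in J$. Put
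\[
h:=g-\alpha f .
\]
By \eqref{pn}, the velocity of the curve $(p,n,T)(u)$ is $-fX_0-gX_1=-fX-hX_1$. Lemma \ref{arc}(ii) and \eqref{var} now yield
\begin{equation}\label{key}
\alpha'=\beta f-c_1h,\qquad \beta'=c_2h,\qquad (\delta T^\pm-ND)'=c_3Nh .
\end{equation}
We first find the boundary values for these equations.

\begin{lemma}\label{ends}
Let $\gamma$ be of right type and $\lambda:=f/g$. In {\rm(i)} and {\rm(ii)}, take the sign $+$ if $\bar u=u_R$ and the sign $-$ if $\bar u=u_L$.
\begin{description}
\item[(i)] As $u\to\bar u\in\{u_L,u_R\}$, we have $\delta T^\pm-\lambda(\bar u)(\delta p+\delta n)\to0$.
\item[(ii)] If $\bar u=u_R$ or $\bar u=u_L>u_1$, then $\alpha\to\Lambda(\bar u)$, $\beta\to K(\bar u)$ and $\delta T^\pm-ND\to0$ as $u\to\bar u$.
\item[(iii)] If $u_L\le u_1$, then $\beta\to+\infty$, $D\to0$ and eventually $\alpha<0$ as $u\to u_T^+$.
\end{description}
\end{lemma}

\begin{proof}
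(i) Let $y=v+F(u)$, so that $\dot y=-g$. Since $g(\bar u)\ne0$, the orbits near $(\bar u,0)$ are graphs $u=U(y)$ which depend smoothly on the parameter, and
\[
T^\pm(u)=\int_{F(u)-n^\pm}^{F(u)+p}\lambda(U(y))\,dy .
\]
Hence $\delta T^\pm=\lambda(u)(\delta p+\delta n)+O(p)$. Since $\lambda(u)-\lambda(\bar u)=O(p^2)$ and $\delta p,\delta n=O(1/p)$, statement (i) follows.

(ii) Here $\lambda(\bar u)>0$, and the same integral gives $T=\lambda(\bar u)(p+n)+O(p^3)$. Use the variable $w=F-F(u)$ and the time $\int f\,dt$ on the small piece of $\gamma$ cut off at $u$. Then $w=O(T^2)$, the boundary conditions in \eqref{lin} hold, and
\[
\ddot w+\dot w+\Lambda(u)+K(\bar u)w=O(T^4).
\]
Removing the right-hand side from this Dirichlet problem on $[0,T]$ changes $\dot w$ by $O(T^5)$. Since $p,n\sim\Lambda(\bar u)T/2$, we get $\ln(p/n)=R(K(\bar u),T)+O(T^4)$. Lemma \ref{arc}(iv) gives the limits of $\alpha$ and $\beta$. It follows that $S_\beta(T)=T+O(T^3)$, so
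\[
D=\lambda(\bar u)(1/p+1/n)+O(p).
\]
On the other hand, $A=O(p^3)$ gives $p-n=O(p^2)$, and thus
\[
\delta p+\delta n=N\big(e^{T/2}/p+e^{-T/2}/n\big)=N(1/p+1/n)+O(p).
\]
Together with (i), this proves (ii).

(iii) We have $\sinh\ln(p/n)=A/(pn)$. As $u\to u_T^+$, the ratio $A/(pnT)$ tends to $+\infty$ in case (c) with $u_A<u_T$. By \eqref{pn} it tends to $1$ in case (c) with $u_A=u_T$. If $u_L=u_1$, write $s=u-u_1$, $f\sim-\kappa s$ and $p,n\sim c\sqrt s$. Then $A\sim\frac45\kappa cs^{5/2}$ and $T\sim\frac43(\kappa/c)s^{3/2}$, so the ratio tends to $3/5$. In all cases $T\to0$, $T/(pn)\to0$ and eventually $\ln(p/n)>T/2$. Now apply Lemma \ref{arc}(iii).
\end{proof}

For $u\in J$ define
\[
\ell_u(w):=\alpha(u)+\beta(u)(w-F(u)),\qquad E_u(s):=\Lambda(s)-\ell_u(F(s)).
\]
Let $I_u:=(u,u_R)$ if $u>u_2$, and $I_u:=(u_A,u)$ if $u\le u_2$. The interval $I_u$ lies in one branch. Where $f\neq0$ we have
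\begin{equation}\label{Eu}
E_u'(s)=(K(s)-\beta(u))f(s),\qquad E_u(u)=h(u)/f(u).
\end{equation}

\begin{lemma}\label{rule}
Let $\gamma$ be of right type and $u\in J$.
\begin{description}
\item[(i)] $E_u$ cannot be positive throughout $I_u$.
\item[(ii)] If $u>u_2$, or in case {\rm(a)}, $E_u$ cannot be negative throughout $I_u$.
\item[(iii)] If $u\ne u_2$ and either $E_u$ or $E_u/F$ is strictly decreasing on $I_u$, then $h(u)>0$.
\end{description}
\end{lemma}

\begin{proof}
The part of $\gamma$ over $I_u$ solves \eqref{pw} for $w\ge F(u)$, and $A$ vanishes at its far end. The linear arc, translated by $F(u)$, solves \eqref{pw} with $\ell_u$ in place of $\Lambda$. It has the same initial values, and $p=n=0$ at its far end. Lemma \ref{comp} gives (i). In (ii), $p=n=0$ at the far end of $I_u$ as well, so the two solutions may be interchanged. In (iii), statement (ii) gives $E_u(u)>0$ if $u>u_2$, and statement (i) gives $E_u(u)<0$ if $u<u_2$. In both cases $h(u)>0$.
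\end{proof}

Conditions (i) and (ii) of the next lemma are analogues of the two uniqueness tests of \cite{CCT}, with the roles of $f$ and $g$ interchanged.

\begin{lemma}\label{excl}
Assume that $g(u_2)>0$ and that one of the following conditions holds.
\begin{description}
\item[(i)] For some constant $K_0$, $(\Lambda-K_0F)'<0$ on both branches.
\item[(ii)] For some constant $\Lambda_0$, $((\Lambda-\Lambda_0)/F)'<0$ on both branches.
\item[(iii)] $\Lambda'<0$ on the right branch and at the points of the middle branch where $g<0$.
\end{description}
Then there is no nonhyperbolic closed orbit of right type.
\end{lemma}

\begin{proof}
Suppose that there is one. Note that $h(u_2)=g(u_2)>0$.

(i) We have $K>K_0$ on the middle branch and $K<K_0$ on the right branch. By Lemma \ref{ends}, $\beta>K_0$ near $u_T$ and $\beta<K_0$ near $u_R$. At any point where $\beta=K_0$ we have $h>0$, by Lemma \ref{rule}(iii) or because the point is $u_2$. So $\beta'>0$ there by \eqref{key}, which is a contradiction.

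(ii) We have $\Lambda-KF<\Lambda_0$ on the middle branch and $\Lambda-KF>\Lambda_0$ on the right branch. Let $\iota:=\alpha-\beta F$. By Lemma \ref{ends}, $\iota<\Lambda_0$ near $u_T$ and $\iota>\Lambda_0$ near $u_R$. If $\iota(u)=\Lambda_0$, then $E_u/F=(\Lambda-\Lambda_0)/F-\beta(u)$, so again $h(u)>0$. By \eqref{key}, $\iota'=-(c_1+c_2F)h<0$ at every such point, which is a contradiction.

(iii) Since $g(u_L)<0$, Lemma \ref{ends} gives $\beta>0$ near $u_T$ and $\beta<0$ near $u_R$. Let $\beta(u)=0$. If $u<u_2$ and $g(u)\ge0$, then $h(u)>0$ because $\alpha(u)>0>f(u)$. For any other $u\ne u_2$, Lemma \ref{rule}(iii) applies. Thus $\beta'>0$ at every zero of $\beta$, which is a contradiction.
\end{proof}

\begin{lemma}\label{sign}
Assume that $u_*\ge u_2$, that $\Lambda'<0$ for $u<u_1$, that $K>0$ on the right branch, and that $K'<0$ at every point of the two branches where $K\ge0$. Then $\Theta>0$ for every nonhyperbolic closed orbit of right type.
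\end{lemma}

\begin{proof}
The function $K$ is strictly decreasing on the right branch, and
\begin{equation}\label{Kmon}
u_1<s<s'<u_2,\quad K(s')\ge0\quad\Longrightarrow\quad K(s)>K(s').
\end{equation}
Put $E(u):=E_u(u)=\Lambda(u)-\alpha(u)$. By \eqref{key}, $E'=(K-\beta)f$ at each zero $u\neq u_2$ of $E$.

First we prove that $h<0$ on $(u_2,u_R)$. Let $E(u)=0$ there. If $\beta(u)\ge K(u)$, then $E_u<0$ on $I_u$ by \eqref{Eu}, contrary to Lemma \ref{rule}(ii). Hence $E'(u)>0$. Consequently, if $E\ge0$ somewhere in $(u_2,u_R)$, then $E>0$ near $u_R$. In that case $\beta$ increases to $K(u_R)$, so for $u$ near $u_R$ we have $\beta(u)<K$ on $I_u$. Then $E_u>0$ on $I_u$, contrary to Lemma \ref{rule}(i).

Next we prove that $h\le0$ on $J$. Otherwise, by analyticity, the set $\{h>0\}$ has a rightmost component $(s_1,s_2)$, where $u_T\le s_1<s_2\le u_2$. On it $E<0$ and $\beta$ is increasing. If $s_2=u_2$, then $g(u_2)=h(u_2)=0$. So in any case $\Lambda$ is finite at $s_2$ and $E(s_2)\le0$. Since $\beta$ is nonincreasing on $(s_2,u_R)$,
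\[
\beta(s_2)\ge K(u_R)>0 .
\]

Suppose that $s_1=u_T$. Then $\beta$ does not tend to $+\infty$ at $u_T$. By Lemma \ref{ends}, $u_T=u_L>u_1$ and $\beta(s_2)>K(u_L)$. By \eqref{Kmon}, $\beta(s_2)>K$ on $I_{s_2}$. Hence $E_{s_2}<0$ on $I_{s_2}$, contrary to Lemma \ref{rule}(ii).

Suppose that $s_1>u_T$. Then $E(s_1)=0$ and $E'(s_1)\le0$, so $\beta(s_1)\le K(s_1)$. If $K(s_1)\ge0$, then \eqref{Eu} and \eqref{Kmon} give $E_{s_1}>0$ on $I_{s_1}$, contrary to Lemma \ref{rule}(i). Therefore $\beta(s_1)\le K(s_1)<0$, and $K<0$ on $[s_1,u_2)$. It follows that $E_{s_2}<0$ on $[s_1,s_2)$. In particular
\[
\ell_{s_1}(F(s_1))=\Lambda(s_1)<\ell_{s_2}(F(s_1)),
\]
and $\ell_{s_1}(w)<\ell_{s_2}(w)$ for all $w\ge F(s_1)$, because $\beta(s_1)<\beta(s_2)$. Continue the part of $\gamma$ over $[s_1,s_2]$ by the linear arc fitted at $s_1$. This gives a solution of \eqref{pw} which starts at $w=F(s_2)$, ends with $p=n=0$, and has a coefficient smaller than $\ell_{s_2}$. Comparison with the linear arc fitted at $s_2$ contradicts Lemma \ref{comp}. Thus $h\le0$ on $J$.

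Now we claim that
\begin{equation}\label{left}
\lim_{u\to u_T^+}(\delta T^--ND)\le0 .
\end{equation}
If $u_L\ge u_1$, the limit is zero by Lemma \ref{ends}. Let $u_L<u_1$. On $[u_L,u_1)$ we have $g<0$, and $\lambda=1/\Lambda$ is negative and increasing. By \eqref{var},
\[
\big(\lambda(u_L)(\delta p+\delta n)-\delta T^-\big)'=g\,(\lambda(u_L)-\lambda)\Big(\frac{\delta p}{p^2}+\frac{\delta n}{n^2}\Big)\ge0
\]
on $(u_L,u_1)$. So $\delta T^-(u_1)<0$ by Lemma \ref{ends}(i). Since $\delta T^-$ decreases on the middle branch, $\delta T^-(u_T)<0$. Lemma \ref{ends}(iii) then gives \eqref{left}.

Finally, by \eqref{key}, both functions $\delta T^\pm-ND$ are nonincreasing on $J$ and strictly decreasing on $(u_2,u_R)$. By \eqref{left}, $\delta T^--ND\le0$ on $J$. Since $\delta T^+-ND\to0$ at $u_R$, we have $\delta T^+-ND>0$ on $J$. Hence $\Theta>0$.
\end{proof}

\subsection{System \eqref{lie} with the coefficients \eqref{fg}}

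Let $P=\mu_3(u-u_1)(u-u_2)(u+u_3)$, where $0<u_1<u_2$ and $u_3>0$. On $(0,u_2)$ write
\begin{equation}\label{M}
\Lambda=-M(u)\,\frac{u-u_*}{u-u_1},\qquad M(u):=\frac{Q(u)}{\mu_3(u_2-u)(u+u_3)} .
\end{equation}
The function $(u+u_3)Q'-Q$ is nonnegative at $0$ by (H2), and nondecreasing because $Q''\ge0$. Hence $M>0$ and $M'>0$.

\begin{lemma}\label{lefttype}
Assume {\rm(H1)} and {\rm(H2)}, except possibly the inequality $\mu_1\ge0$. If $u_*\le u_1$, there is no closed orbit. If $u_*>u_1$, there is no nonhyperbolic closed orbit of left type, and $\Lambda'<0$ on $(0,u_1)$ and for $u_*\le u<u_2$.
\end{lemma}

\begin{proof}
If $u_*\le u_1$, then \eqref{M} gives $-\Lambda<M(u_1)$ on $(0,u_1)$ and $-\Lambda>M(u_1)$ on $(u_1,u_2)$. So Lemma \ref{none} applies to the reflected system. If $u_*>u_1$, the factor $(u-u_*)/(u-u_1)$ is nonnegative and has positive derivative on the two stated intervals. Hence $\Lambda'<0$ there, and Lemma \ref{excl}(iii) applies to the reflected system.
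\end{proof}

\begin{proposition}\label{double}
Under {\rm(H1)} and {\rm(H2)}, every nonhyperbolic closed orbit of \eqref{lie}--\eqref{fg} has multiplicity two, and is internally unstable and externally stable.
\end{proposition}

\begin{proof}
By Lemma \ref{lefttype}, we may assume that $u_*>u_1$ and that the orbit is of right type. Decompose $\Lambda$ into partial fractions:
\[
\Lambda=H+\frac{\rho}{u-u_2},\qquad H=\kappa_1u+\kappa_0+\frac{\rho_1}{u-u_1}+\frac{\rho_3}{u+u_3}.
\]
The residues are the values of $(u-u_*)Q/P'$ at the zeros of $P$. Thus $\rho_1>0$, $\rho_3\ge0$ by (H2), and $\rho$ has the sign of $u_2-u_*$. In particular $H''>0$ and $H'''<0$ on $(u_1,+\infty)$. Put
\begin{gather*}
\Lambda_0:=H(u_2),\qquad m:=H'(u_2),\qquad Y(u):=\frac{H'(u)-m}{u-u_2},\\
k(u):=\frac{f(u)}{u-u_2}=\mu_3\Big(1-\frac{u_1}u\Big)\Big(1+\frac{u_3}u\Big).
\end{gather*}
Since $f''>0$ by (H1), on $(u_1,+\infty)$ we have
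\[
Y>0,\qquad Y'<0,\qquad k'>0,\qquad 0<k<\mu_3 .
\]

\emph{Case 1: $m\le0$.} Let $K_0:=Y(u_2)/k(u_2)>0$. Since $Y/k$ is strictly decreasing,
\[
(H-K_0F)'=m+(Y/k-K_0)f<0
\]
on both branches. If $\rho>0$, Lemma \ref{excl}(i) excludes the orbit. If $\rho\le0$, then
\begin{equation}\label{sep}
\Lambda>\Lambda_0+K_0F\ \text{ on }(u_1,u_2),\qquad \Lambda<\Lambda_0+K_0F\ \text{ on }(u_2,+\infty),
\end{equation}
and Lemma \ref{none} excludes it.

\emph{Case 2: $m>0$ and $\rho\le0$.} The function
\[
kK=Y+\frac m{u-u_2}-\frac\rho{(u-u_2)^3}
\]
has negative derivative on both branches and is positive on the right branch. Since $kK'=(kK)'-k'K$, we get $K'<0$ wherever $K\ge0$. Lemmas \ref{sign} and \ref{lefttype} give $\Theta>0$, which is the assertion.

\emph{Case 3: $m>0$ and $\rho>0$.} We exclude the orbit by Lemma \ref{excl}(ii). We must show that
\[
W:=\Lambda'F-(\Lambda-\Lambda_0)f<0
\]
on both branches. The term $\rho/(u-u_2)$ contributes $-\rho F/(u-u_2)^2-\rho k<0$ to $W$. So, with $\widetilde K:=H'/f$,
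\[
W(u)<f(u)\int_{u_2}^u\big(\widetilde K(u)-\widetilde K(s)\big)f(s)\,ds .
\]
The computation of Case 2 with $\rho=0$ shows that $\widetilde K'<0$ wherever $\widetilde K\ge0$, and that $\widetilde K>0$ on the right branch. Hence $W<0$ on the right branch, and at the points of the middle branch where $H'\le0$.

Let $u$ be a point of the middle branch with $H'(u)>0$. By the convexity of $H$,
\[
\Lambda_0-\Lambda(u)>\Lambda_0-H(u)\ge H'(u)(u_2-u).
\]
Therefore
\begin{equation}\label{W}
W<\Lambda'F-H'\,(u_2-u)\,|f| .
\end{equation}
If $\Lambda'(u)\le0$, we are done. Otherwise $u<u_*<u_2$ by Lemma \ref{lefttype}. Since $\Lambda=(u_*-u)Q/(u^2k\,(u_2-u))>0$ and $uQ'\le3Q$, we obtain
\[
0<\frac{u\Lambda'}\Lambda<1-\frac{uk'}k=3-\frac1{\xi}-\frac1{\zeta},\qquad \xi:=1-\frac{u_1}u,\quad\zeta:=1+\frac{u_3}u>1 .
\]
Thus $k/\mu_3=\xi\zeta>\zeta^2/(3\zeta-1)>1/2$, and
\[
F(u)<\tfrac12\mu_3(u_2-u)^2<k(u)(u_2-u)^2=(u_2-u)|f(u)| .
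\]
Since also $0<\Lambda'(u)<H'(u)$, inequality \eqref{W} gives $W(u)<0$.
\end{proof}

\begin{proposition}\label{hopf}
Assume {\rm(H1)}, {\rm(H2)}, $f(u_*)=0$ and $(f/g)'(u_*)\ge0$. Then \eqref{lie} has no closed orbit, and the same is true after $f$ is replaced by any analytic function $\tilde f\ge f$.
\end{proposition}

\begin{proof}
If $f\ge0$, use Bendixson's criterion. Otherwise $u_*\in\{u_1,u_2\}$. Let $G(u):=\int_{u_*}^ug$. We claim that
\begin{equation}\label{fil}
F(s)<F(s')\quad\text{whenever } s<u_*<s'\text{ and }G(s)=G(s').
\end{equation}
Let $u_*=u_2$. In the notation of the preceding proof, $\rho=0$, $\Lambda_0>0$ and $m=\Lambda'(u_2)\le0$, so \eqref{sep} holds. The function $\Gamma(w):=\Lambda_0w+K_0w^2/2$ is increasing for $w\ge0$. Since $dG=\Lambda\,dF$, we have $G>\Gamma(F)$ on $[u_1,u_2)$ and $G<\Gamma(F)$ on $(u_2,+\infty)$. This proves \eqref{fil} for $s\ge u_1$. For $s<u_1$, use in addition $G(s)>G(u_1)$ and $F(s)<F(u_1)$. If $u_*=u_1$, the same argument applies to the reflected system with $\Gamma(w)=M(u_1)w$, by \eqref{M}.

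Property \eqref{fil} also holds for a primitive $\tilde F$ of $\tilde f$, and it excludes closed orbits by Filippov's comparison (see \cite[Chapter 4]{Zh}). Indeed, on the two sides $\pm(u-u_*)>0$ of a closed orbit, $G$ is a function $z_\pm$ of $y=v+\tilde F(u)$. These two functions are defined on the same interval and have simple zeros at its ends. They satisfy $dz_\pm/dy=\phi_\pm(z_\pm)-y$, where $\phi_\pm$ are the branches of $\tilde F$ as a function of $G$. Here $\phi_+$ is defined on $[0,+\infty)$, $\phi_+>\phi_-$, and $\phi_+'(z)=O(z^{-1/2})$ at $0$. So $z_+-z_-$ satisfies a linear equation with an integrable coefficient and a positive inhomogeneous term, and cannot vanish at both ends.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3} and examples}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $P$ has positive zeros $u_1<u_2$ and that $u_*>u_1$. The closed orbits are nested. By Proposition \ref{double} they are isolated, so only finitely many lie between any two of them.

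We claim that between two adjacent closed orbits all orbits spiral outward. This proves the theorem. Indeed, by Proposition \ref{double} the inner one is then hyperbolic and unstable, and the outer one is hyperbolic and stable. In particular there cannot be three consecutive closed orbits.

Suppose that the orbits spiral inward in the closed annulus $\mathcal A$ bounded by adjacent closed orbits $\gamma_1$ (inner) and $\gamma_2$ (outer). Let $[u_-,u_+]$ be the projection of $\mathcal A$ on the $u$-axis. Keeping $g$ and $u_3$ fixed, we deform $P$ in two stages.

In the first stage, replace $P$ by
\[
P-\kappa u^2(u+u_3)=(u+u_3)\big(\mu_3(u-u_1)(u-u_2)-\kappa u^2\big),\qquad 0\le\kappa<\mu_3 .
\]
This preserves $\mu_0$ and $\mu_1$, hence (H1) and (H2). As $\kappa$ increases to $\mu_3$, the smaller positive zero decreases and the larger one tends to $+\infty$. We stop at a value $\kappa>0$ for which the larger one exceeds $u_+$. In the second stage, we decrease the smaller zero to a value in $(0,u_-)$, keeping the other zeros and the leading coefficient fixed.

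We obtain a continuous family $f_t$, $0\le t\le1$, which is strictly decreasing in $t$ on $[u_-,u_+]$ and satisfies $f_0=f$ and $f_1<0$ there. For every $t$, each closed orbit in $\mathcal A$ is either hyperbolic, or internally unstable and externally stable. In the first stage this is Proposition \ref{double}. In the second stage a nonhyperbolic closed orbit in $\mathcal A$ would be in case (b), which Lemma \ref{lefttype} excludes.

We now use the rotation of the vector fields, as in \cite{Du}. For $t'>t$, the determinant of the fields with parameters $t$ and $t'$ is $(f_t-f_{t'})v^2$. Hence the latter field crosses every closed orbit of the former in $\mathcal A$ outward, and transversally for $v\neq0$.

Let $\mathcal T$ be the set of $t$ for which there is a closed orbit in $\mathcal A$. It is closed, because a Hausdorff limit of such orbits is a compact invariant set without equilibria, and so contains a closed orbit. By Bendixson's criterion, $1\notin\mathcal T$. All small $t>0$ belong to $\mathcal T$: one inward turn of an orbit in the interior of $\mathcal A$ persists, and together with a segment of the $u$-axis and with $\gamma_1$ it bounds a positively invariant annulus. Hence $t_*:=\max\mathcal T\in(0,1)$.

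Let $\gamma\subset\mathcal A$ be a closed orbit for $t=t_*$. It does not meet $\gamma_1$ or $\gamma_2$, since these curves are crossed in one direction only. If $\gamma$ is hyperbolic, it persists for $t$ slightly larger than $t_*$. Otherwise the outward displacement function is negative on both sides of $\gamma$. For $t$ slightly larger than $t_*$ it becomes positive at $\gamma$, and so it has zeros near $\gamma$. Both cases contradict the choice of $t_*$. The claim is proved.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T1} and \ref{T2}]
Closed orbits of \eqref{ore} in the quadrant lie in $x>q$, as shown in the proof of Lemma \ref{loc}. The upper bounds follow from Lemma \ref{red} and Theorem \ref{T3}. By Lemma \ref{loc}, the outermost closed orbit, if there is one, is externally stable.

In (i) the equilibrium is repelling. So a closed orbit exists and the innermost one is internally stable. By Theorem \ref{T3} it is unique and hyperbolic, and Lemma \ref{loc} gives (P1).

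In (ii) the equilibrium is a sink, so the innermost closed orbit, if there is one, is internally unstable. Theorem \ref{T3} leaves only (P0), (PD) and (P2). In (iv) the Hopf bifurcation gives an unstable limit cycle, so the portrait is (P2).

For (iii), keep $g$ fixed and replace $\eps$ by $\eps_H$, or $b$ by $b_H$, in $P$. By Lemmas \ref{red} and \ref{loc}, the resulting system satisfies the hypotheses of Proposition \ref{hopf}. Since $P(u)$ is increasing in $\eps$, respectively in $b$, the original system has no closed orbit. By Lemma \ref{loc} all orbits tend to the equilibrium. The equilibrium is a sink or a weak focus, so it is also stable.

Statement (iv) shows that the bounds are attained. For \eqref{ore}, its hypotheses are met in Example 2 below.
\end{proof}

We illustrate Theorem \ref{T1} with three choices of parameters.

{\bf Example 1.} Let $(q,\nu)=(8\cdot10^{-4},2/3)$. Then $x_*\approx0.336$ and $\eps_H\approx0.324$. For every $\eps\in(0,\eps_H)$, system \eqref{ore} has exactly one limit cycle, and it attracts every nonconstant positive solution.

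{\bf Example 2.} Let $(q,\nu)=(1/100,13/16)$. Then $x_*=1/4$, $\eps_H=183/416$ and $L\approx0.227>0$. There is exactly one limit cycle for $\eps\le183/416$, and there are exactly two for slightly larger $\eps$.

{\bf Example 3.} Let $(q,\nu)=(1/100,97/50)$. Then $x_*=3/100$, $\eps_H=17/80$ and $L\approx-0.752<0$. There is exactly one limit cycle for $\eps<17/80$, and the equilibrium is globally asymptotically stable for $\eps\ge17/80$.

We have not determined the position of the parameter set (PD), which separates (P0) from (P2).

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{arc}]
Fix $T>0$ and write $\tau=T/2$, $S=S_\beta(T)$, $C=\cos\omega T$ and $C_0=\cosh\tau$. The solution of the equation in \eqref{lin} with $w(0)=0$ and $\dot w(0)=p$ is
\[
w(t)=pe^{-t/2}S_\beta(t)-\alpha\int_0^te^{-t'/2}S_\beta(t')\,dt' .
\]
Define
\begin{align*}
\hat p&:=\int_0^Te^{(T-t)/2}S_\beta(t)\,dt=\frac{e^{\tau}-C-S/2}\beta,\\
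\hat n&:=\int_0^Te^{(t-T)/2}S_\beta(t)\,dt=\frac{e^{-\tau}-C+S/2}\beta .
\end{align*}
Both $\hat p+\hat n=2(C_0-C)/\beta$ and $\hat p-\hat n=(2\sinh\tau-S)/\beta$ are positive for all $\beta$. Using $C^2+\omega^2S^2=1$, we see that the conditions at $t=T$ are equivalent to
\begin{equation}\label{fit}
\alpha=pS/\hat p,\qquad n/p=\hat n/\hat p .
\end{equation}
Let
\[
y:=T^2\Big(\frac14-\beta\Big),\qquad s(y):=\frac{\sinh\sqrt y}{\sqrt y}=\prod_{j\ge1}\Big(1+\frac y{j^2\pi^2}\Big),\qquad s_0:=s(\tau^2)>1 .
\]
Then $S=Ts$ and $C=\cosh\sqrt y$. The second equation in \eqref{fit} reads
\[
\frac{p-n}{p+n}=\eta:=\frac{\hat p-\hat n}{\hat p+\hat n}=\tau\,\frac{s-s_0}{C-C_0}.
\]
When $\eta<1$, that is, $\hat n>0$, put
\[
Z:=\frac{2S\eta}{1-\eta^2}=\frac{\hat p-\hat n}2\Big(\frac S{\hat p}+\frac S{\hat n}\Big).
\]
We claim that
\begin{equation}\label{mono}
\partial_\beta\eta>0\quad\text{and}\quad\partial_\beta Z<0\qquad\text{whenever } y>-4\pi^2\text{ and }\eta<1 .
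\end{equation}

First let $y>-\pi^2$. Then $S_\beta>0$ on $(0,T]$, so $\eta<1$. We have $dC/dy=s/2>0$ and
\[
\frac{ds}{dC}=2\sum_{j\ge1}\frac1{y+j^2\pi^2}.
\]
Thus $d^2s/dC^2<0$, and the chord slope $\eta/\tau$ has negative derivative in $y$. This gives $\partial_\beta\eta>0$. By the product formula $s$ is convex in $y$, so $\hat p-\hat n=T^3(s-s_0)/(y-\tau^2)$ is nonincreasing in $\beta$. For $0<t<T$, the ratio
\[
\frac{S_\beta(t)}{S}=\frac tT\prod_{j\ge1}\frac{j^2\pi^2-\omega^2t^2}{j^2\pi^2-\omega^2T^2}
\]
has positive derivative in $\beta$. Hence so do $\hat p/S$ and $\hat n/S$, and $\partial_\beta Z<0$.

Next let $\theta:=\omega T\in[\pi,2\pi)$ and $\sigma:=-s=-\sin\theta/\theta$. Then $0\le\sigma<2/9$, because at the maximum of $\sigma$ we have $\theta=\pi+\arctan\theta>4.4$ and $\sigma=(1+\theta^2)^{-1/2}$. Since $Z=-2T\sigma\eta/(1-\eta^2)$, it suffices to prove that $\eta$ and $\sigma\eta$ have positive derivatives in $\theta$. From $\sigma_\theta=-(C+\sigma)/\theta$ and $C_\theta=\theta\sigma$ we get
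\begin{align*}
\frac{\eta_\theta}\eta&=\frac{\theta\sigma}{C_0-C}-\frac{C+\sigma}{\theta(s_0+\sigma)},\\
\frac{\theta(\sigma\eta)_\theta}\eta&=\frac{1-C^2}{C_0-C}-(C+\sigma)\Big(1+\frac\sigma{s_0+\sigma}\Big).
\end{align*}
Both are positive if $C+\sigma\le0$. Let $C+\sigma>0$. Then $\sigma>0>\sigma_\theta$, so $(\sigma\eta)_\theta>0$ implies $\eta_\theta>0$. As $\sigma/(s_0+\sigma)<1/5$, it is enough to show that
\begin{equation}\label{num}
(C_0-C)(C+\sigma)<\tfrac56(1-C^2).
\end{equation}
The assumption $\hat n>0$ means that $C+\tau\sigma<e^{-\tau}$. If $C\ge3\sigma/2$, then $0<C<e^{-\tau}$, so $C_0-C<(1-C^2)/(2C)$. Together with $C+\sigma\le5C/3$, this gives \eqref{num}. If $-\sigma<C<3\sigma/2$, then $|C|<1/3$ and the right-hand side of \eqref{num} exceeds $20/27>0.74$. For $\tau\ge1$ we have $C+\sigma<e^{-\tau}$, and the left-hand side is less than
\[
\tfrac12(1+e^{-2})+\tfrac14\sigma^2<0.6 .
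\]
For $\tau<1$ it is less than $(1.55-C)(C+2/9)<(1.55-1/3)\cdot5/9<0.68$. This proves \eqref{mono}.

We have $\eta\to0$ as $\beta\to-\infty$, and $\eta>1$ at $\omega T=2\pi$. By \eqref{mono}, once $\eta$ has reached $1$ it cannot fall below $1$ while $y>-4\pi^2$. So the set of $\beta$ with $y>-4\pi^2$ and $\eta<1$ is an interval, which $\eta$ maps diffeomorphically onto $(0,1)$. With \eqref{fit}, this proves existence, uniqueness and analyticity. The function $\dot w$ solves the homogeneous equation, so it has at most two zeros in $[0,T]$, and they are simple. Since $\dot w(0)>0>\dot w(T)$, it has exactly one, and $w>0$ on $(0,T)$.

(i) We have $X_1T=0$, $X_1(p^2-n^2)=0$ and $X_1\ln(p/n)<0$. Since $D=2Z/(p^2-n^2)$, it follows from \eqref{mono} that $c_2,c_3>0$. The derivative $\chi:=X_1w$ of the arc with respect to its data satisfies
\[
\ddot\chi+\dot\chi+\beta\chi=-c_1+c_2w,\quad\chi(0)=\chi(T)=0,\quad\dot\chi(0)=\frac1p,\quad\dot\chi(T)=-\frac1n .
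\]
Multiplying by $e^t\dot w$ and integrating by parts, we obtain
\[
e^T-1=c_1\int_0^Te^tw\,dt-\frac{c_2}2\int_0^Te^tw^2\,dt .
\]
Hence $c_1>0$.

(ii) In the $(w,\dot w)$-plane a linear arc is an orbit of \eqref{lie} with $f=1$ and $g=\alpha+\beta w$. For small $c\ge0$ its part in $w\ge c$ is, after a translation, a linear arc with coefficients $(\alpha+\beta c,\beta)$. By \eqref{pn}, the derivative of its data at $c=0$ is $-X$. Thus $X\alpha=-\beta$ and $X\beta=0$. Now vary $p$ with $\alpha,\beta$ fixed. Then $\delta w(t)=e^{-t/2}S_\beta(t)\,\delta p$, so the return time varies by $\delta T=e^{-T/2}S\,\delta p/n=ND$, where $N=e^{-T/2}p\,\delta p$. The same identity holds at each level $c$. Equations \eqref{var} for $N$ and $\delta T^+$ use only \eqref{pn} and Liouville's formula, so they hold here with $f=1$. Differentiating $D=\delta T/N$ in $c$ gives the formula for $XD$.

(iii) By \eqref{fit}, $\alpha$ has the sign of $S$, which is positive for $\beta=0$. At $\omega T=\pi$ we have $\hat p/\hat n=e^{T/2}$. So $\ln(p/n)>T/2$ implies $\pi<\omega T<2\pi$, and the assertions follow.

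(iv) We have $R=\ln((1+\eta)/(1-\eta))$. For $|\beta-\beta_0|\le1$ and small $T$, both $y$ and $\tau^2$ are near $0$, where the derivative of the chord slope $\eta/\tau$ in $y$ is bounded away from zero. Thus $\partial_\beta R\ge cT^3$ for some $c>0$. Since $R$ is increasing in $\beta$, we obtain $\beta=\beta_0+O(T)$. Then $S\sim T$ and $\hat p\sim T^2/2$, and \eqref{fit} gives $\alpha T/(2p)\to1$.
\end{proof}

\end{document}
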